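# Shortest odd loops: a short proof that geodetic circles generate the topological cycle space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Sprüssel proved that, for every metric representation of a connected locally finite graph, the geodetic circles generate the topological cycle space. We give a short proof from the Arzelà–Ascoli theorem and linear algebra. It needs no finite approximations of the graph and no structure theory of the cycle space. It also gives more: the cycle space has a thin basis of geodetic circles whose lengths tend to zero.

## 1. Introduction

Let $G=(V,E)$ be a connected locally finite graph, and let $X=|G|$ be the 1-complex $G$ together with its ends. The set $E$ is countable, and $X$ is compact [4, Proposition 8.5.1].

An *arc* or a *circle* is a homeomorphic image in $X$ of $[0,1]$ or of $S^1$, respectively. Single points also count as arcs. The set $E(C)$ of edges contained in a circle $C$ is a *circuit*. A family of subsets of $E$ is *thin* if every edge lies in only finitely many of its members. Its *sum* is then the set of edges that lie in an odd number of members. The *topological cycle space* $\mathcal C(G)$ of Diestel and Kühn [6] consists of the sums of thin families of circuits.

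Given $\ell\colon E\to(0,\infty)$, identify each edge $e$ with an interval of length $\ell(e)$. For an arc or circle $A$ put $\ell(A)=\sum_{e\in E}\ell(A\cap e)$, and let $d(x,y)$ be the infimum of $\ell(A)$ over all $x$–$y$ arcs $A$. The pair $(|G|,\ell)$ is a *metric representation* of $G$ if $d$ is a metric inducing the topology of $|G|$. A circle $C$ is *geodetic* if, for any two points $x,y\in C$, one of the two $x$–$y$ arcs in $C$ has length $d(x,y)$.

**Theorem 1** (Georgakopoulos and Sprüssel [9]). *For every metric representation of a connected locally finite graph $G$, every element of $\mathcal C(G)$ is the sum of a thin family of circuits of geodetic circles.*

We prove the following stronger statement. Parts (a) and (b) together contain Theorem 1.

**Theorem 2.** *For every metric representation of a connected locally finite graph $G$, there is a finite (possibly empty) or infinite sequence $C_1,C_2,\dots$ of geodetic circles with the following properties.*

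*(a) For every $\varepsilon>0$, only finitely many $C_n$ have length at least $\varepsilon$. In particular, the family $(E(C_n))_n$ is thin.*

*(b) Every $D\in\mathcal C(G)$ equals $\sum_{n\in I}E(C_n)$ for some set $I$ of indices.*

*(c) The set $I$ is unique. If $D$ is the circuit of a circle $C$, then $\ell(C_n)\le\ell(C)$ for all $n\in I$.*

### Previous work

The only proof of Theorem 1 that I know of is the original one; see also the survey [5, Theorem 2.4]. It takes nine lemmas and proceeds as follows:

- It approximates $G$ by finite weighted auxiliary graphs and decomposes their cycles into geodetic cycles of controlled length.
- It shows that limits of compatible geodetic cycles are geodetic circles, and obtains such limits from König's infinity lemma.
- It then removes a given element of $\mathcal C(G)$ layer by layer.

That proof also relies on two theorems of Diestel and Kühn: every element of $\mathcal C(G)$ is a disjoint union of circuits [6], and closed connected subsets of $|G|$ are arc-connected [7].

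There are related results in metric geometry. For compact geodesic spaces, Plaut and Wilkins [13] and Virk [14] showed that the critical scales of discrete homotopy and of one-dimensional Rips persistence, respectively, come from isometrically embedded circles and can accumulate only at zero. Since $\mathcal C(G)$ can be described by Čech homology [8], those theories suggest another route to Theorem 1. We use none of these results.

### What is new

The contribution is the short proof, together with the stronger conclusion for $\mathcal C(G)$. In [9] the thin family depends on the element to be generated, whereas here one thin basis serves all elements. The length bound in (c) extends [9, Theorem 3.1] from finite to locally finite graphs.

Three known ideas enter the proof, and each is proved below in the form needed.

- We select circles by the rule of de Pina's minimum cycle basis algorithm for finite graphs [3, 12]: take an edge set that meets all earlier cycles evenly, and then a shortest cycle that meets it oddly.
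- A shortest nontrivial loop has no shortcut. This is classical for graphs [11] and in systolic geometry [10]. Obtaining such loops by compactness is also standard; compare [13, 14].
- Membership in the span of a thin family is decided by a compactness argument; compare [1].

The main difficulty in Theorem 1 is thinness, and the point of this note is that de Pina's rule gives it automatically. Each chosen loop stays away from all earlier ones, in the uniform metric, by a quarter of its own length (Lemma 4). By Arzelà–Ascoli, the lengths must therefore tend to zero.

## 2. Length and parity

Fix a metric representation. A *path* is a continuous map from a compact interval to $X$, not necessarily injective. A *loop* is a closed path, parametrised on $[0,1]$. We write $\alpha\beta$ for concatenation, $\bar\alpha$ for reversal, and
$$\rho(\gamma,\gamma')=\max_{t} d(\gamma(t),\gamma'(t))$$
for the uniform distance between two loops.

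**Length.** The length $L(\gamma)$ of a path is, as usual, the supremum of $\sum_i d(\gamma(t_{i-1}),\gamma(t_i))$ over all partitions of its domain. We use two textbook facts [2, Chapter 2].

- A loop of finite length $\lambda$ can be parametrised at constant speed, and is then $\lambda$-Lipschitz.
- (Arzelà–Ascoli.) In a compact metric space, every sequence of loops with a common Lipschitz constant has a uniformly convergent subsequence.

The lengths $L$ and $\ell$ agree on every arc $A$, and hence on every circle, when these are traversed once. Indeed, $L(A)\le\ell(A)$ because the $\ell$-length of each subarc is at least the distance between its endpoints. Conversely, a segment of an edge $e$ of length at most $\ell(e)/2$ is a shortest arc between its endpoints, since any other such arc contains the rest of $e$. So $L=\ell$ on all segments of edges, and summing over the segments in $A$ gives $L(A)\ge\ell(A)$. In particular:

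> **(1)** If $d(x,y)<r$, then there is an $x$–$y$ path of length less than $r$.

**Parity.** Let $F\subseteq E$ be finite. Define a continuous map $f\colon X\to\mathbb R/\mathbb Z$ by wrapping each edge of $F$ once around $\mathbb R/\mathbb Z$, from $0$ to $0$, and sending all other points to $0$.

For a path $\gamma$, let $w(\gamma)\in\mathbb R$ be the final value minus the initial value of a lift of $f\circ\gamma$ to $\mathbb R$. This is unchanged by reparametrisation, and
$$w(\alpha\beta)=w(\alpha)+w(\beta),\qquad w(\bar\alpha)=-w(\alpha).$$
For a loop $\gamma$ it is an integer, the winding number of $f\circ\gamma$. Call the loop *$F$-odd* or *$F$-even* according to the parity of this integer.

A circle either runs through a given edge exactly once or avoids its interior. Each edge of $F$ that it runs through contributes $\pm1$ to $w$. Hence:

> **(2)** A circle $C$, traversed once, is $F$-odd if and only if $|F\cap E(C)|$ is odd.

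The map $f$ is uniformly continuous, and two loops in $\mathbb R/\mathbb Z$ that are at no time antipodal have the same winding number. Hence:

> **(3)** There is a $\delta=\delta(F)>0$ such that any two loops with $\rho(\gamma,\gamma')<\delta$ have the same $F$-parity.

## 3. Shortest odd loops

In this section $F\subseteq E$ is a finite set for which an $F$-odd loop exists. "Odd" and "even" refer to $F$.

**Lemma 3.** *There is a shortest odd loop $\gamma$ that has constant speed, traverses a geodetic circle once, and satisfies $0<L(\gamma)\le 2\operatorname{diam}X$.*

*Proof.* Cut some odd loop into finitely many pieces of diameter less than $\delta/2$. By (1), we can replace each piece by a path of length less than $\delta/2$ with the same endpoints and the same parameter interval. The new loop has finite length, and it is odd by (3). So the infimum $\lambda$ of the lengths of odd loops is finite.

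Take odd loops of constant speed whose lengths tend to $\lambda$. By Arzelà–Ascoli, a subsequence converges uniformly to a $\lambda$-Lipschitz loop $\gamma$, which is odd by (3). Thus $L(\gamma)=\lambda$, and $\gamma$ has constant speed. As constant loops are even, $\lambda>0$.

Let $0\le s<t<1$, and put $x=\gamma(s)$ and $y=\gamma(t)$. These two parameters cut $\gamma$ into a path $\alpha$ from $x$ to $y$ and a path $\beta$ from $y$ to $x$, both of positive length. Suppose that $d(x,y)<\min\{L(\alpha),L(\beta)\}$. By (1), some $x$–$y$ path $p$ is shorter than both. The loops $\alpha\bar p$ and $p\beta$ are then shorter than $\gamma$, and hence even. But then
$$w(\gamma)=w(\alpha\bar p)+w(p\beta)$$
is even, a contradiction. Therefore
$$d(x,y)=\min\{L(\alpha),L(\beta)\}>0 .$$
This shows both that $\gamma$ is injective on $[0,1)$ and that the circle it traverses is geodetic. Taking $s=0$ and $t=1/2$ gives $\lambda/2\le\operatorname{diam}X$. ∎

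**Lemma 4.** *Let $\gamma$ be as in Lemma 3. Then every Lipschitz loop $\gamma'$ with $\rho(\gamma,\gamma')<L(\gamma)/4$ is odd.*

Unlike the radius in (3), this radius depends on $F$ only through $L(\gamma)$.

*Proof.* Put $\lambda=L(\gamma)$. Choose $0=t_0<\dots<t_k=1$ so that the restrictions $\alpha_i$ of $\gamma$ and $\beta_i$ of $\gamma'$ to $[t_{i-1},t_i]$ all have length less than $\lambda/4$. By (1), there are paths $p_i$ from $\gamma(t_i)$ to $\gamma'(t_i)$ of length less than $\lambda/4$, where we take $p_k=p_0$.

Each loop $q_i=\alpha_i\,p_i\,\bar\beta_i\,\bar p_{i-1}$ is shorter than $\lambda$, and hence even. The terms $w(p_i)$ cancel on summing, so
$$w(\gamma)-w(\gamma')=\sum_{i=1}^k w(q_i)$$
is even. ∎

## 4. Proof of Theorem 2

Enumerate the countably many finite subsets of $E$ that meet some circuit in an odd number of edges. Call them *tests*.

Suppose that $C_1,\dots,C_{n-1}$ have been chosen. Let $F_n$ be the first test that meets each of $E(C_1),\dots,E(C_{n-1})$ evenly, and stop if there is none. By (2) there is an $F_n$-odd loop. Let $\gamma_n$ be a shortest one as in Lemma 3, and let $C_n$ be the geodetic circle it traverses. By (2), $F_n$ meets $E(C_n)$ oddly, so no test is chosen twice. It follows that:

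> **(4)** Every test meets some $E(C_n)$ oddly.

Indeed, a test violating (4) would be eligible at every step but never chosen. The process would then choose infinitely many distinct tests that precede it in the enumeration, which is impossible.

**Proof of (a).** Suppose that infinitely many $\gamma_n$ have length at least $\varepsilon$. They are all $(2\operatorname{diam}X)$-Lipschitz. By Arzelà–Ascoli, two of them, $\gamma_m$ and $\gamma_n$ with $m<n$, satisfy
$$\rho(\gamma_n,\gamma_m)<\varepsilon/4\le L(\gamma_n)/4.$$
By Lemma 4, $\gamma_m$ is $F_n$-odd. By (2), this contradicts the choice of $F_n$. Thinness follows, because a circle containing an edge $e$ has length at least $\ell(e)$.

**Proof of (b).** Let $D\in\mathcal C(G)$. We must solve the following linear system over $\mathbb F_2$, which has one unknown $x_n$ for each $C_n$:
$$\sum_{n:\ e\in E(C_n)}x_n=\mathbf 1_D(e)\qquad(e\in E).$$
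By (a), each equation involves only finitely many unknowns. It therefore defines a closed subset of the compact space $\prod_n\mathbb F_2$.

Suppose the system has no solution. Then some finite subsystem has none, and so, by linear algebra, finitely many of the equations add up to $0=1$. In other words, some finite $F\subseteq E$ meets every $E(C_n)$ evenly but meets $D$ oddly.

Write $D$ as the sum of a thin family of circuits $D_i$. Only finitely many of them meet $F$, and $|F\cap D|\equiv\sum_i|F\cap D_i|\pmod 2$. So $F$ meets some $D_i$ oddly. Thus $F$ is a test, contradicting (4).

This completes the proof of Theorem 1.

**Proof of (c).** Let $I$ be a nonempty set of indices. By (a), we can choose $n\in I$ with $\ell(C_n)$ maximum and, subject to this, with $n$ maximum. Every other $m\in I$ satisfies $m<n$ or $\ell(C_m)<\ell(C_n)$. In both cases $C_m$ is $F_n$-even, by the choice of $F_n$ or of $\gamma_n$, respectively. So $F_n$ meets $\sum_{m\in I}E(C_m)$ oddly.

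In particular, this sum is nonempty. Applying this to the symmetric difference of two index sets proves uniqueness. If the sum is the circuit of a circle $C$, then $C$ is $F_n$-odd, and so
$$\ell(C)\ge\ell(C_n)=\max_{m\in I}\ell(C_m).\qquad ∎$$
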